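\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{example}[Thm]{Example}
\newtheorem{rem}[Thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\an}{\mathrm{an}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\pa}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Sp}{Sp}
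\DeclareMathOperator{\per}{per}

\begin{document}

\title[Lifting tropical theta-characteristics]{Lifting tropical theta-characteristics in every residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the fibers of the specialization map from algebraic to tropical theta-characteristics, with no hypothesis on the residue field. Over a field of characteristic different from $2$, the parity of a theta-characteristic is a sum of local parities. There is one for each cluster of cycles and weighted vertices in the skeleton, distinct clusters being at distance greater than $\val(4)$. We count the lifts with prescribed local parities, and prove that these parities classify the connected components of the fibers. In characteristic $2$ the fibers are connected.
\end{abstract}

\maketitle

\noindent MSC (2020): 14H10, 14H40, 14G22, 14T20.

\noindent Keywords: Theta-characteristic, tropical curve, Berkovich space, wild ramification.

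\section{Introduction}

A smooth curve $X$ of genus $g\ge2$, over an algebraically closed field $K$ of characteristic different from $2$, has $2^{2g}$ theta-characteristics, that is, square roots $L$ of its canonical bundle. The parity of $h^0(L)$ is constant in families \cite{Mum}, and it distinguishes the two connected components of the moduli space $S_g$ of pairs $(X,L)$.

Suppose that $K$ is complete and non-Archimedean, with residue field $k$, and let $\Gamma=(G,w,\ell)$ be the skeleton of $X$. The theta-characteristics of the tropical curve $\Gamma$ are divisor classes $[T_P]$ indexed by the cyclic subgraphs $P$ of $G$; see \cite{Zha} and \cite{CMP2}. Every theta-characteristic of $X$ specializes to one of them. As $X$ varies we obtain a map
\[
S_g^{\an}\longrightarrow T_g^{\trop}
\]
from the Berkovich analytification of $S_g$ to the moduli space of tropical theta-characteristics.

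The even and odd lifts of $[T_P]$ were counted by Panizzut \cite{Pan} for hyperelliptic curves, and by Jensen and Len \cite{JL} when all weights of $\Gamma$ vanish. Caporaso, Melo and Pacini \cite[Thm.~5.4]{CMP2} counted them for arbitrary weights, assuming $\operatorname{char}k\ne2$. They reduce $L$ to a stable spin curve over $k$, whose parity is a sum over the connected components of $P\cup V_+$, where $V_+$ is the set of vertices of positive weight. In \cite{CMP1} they showed, under the same assumption, that these summands label the irreducible strata of the moduli space of stable spin curves. This approach is not available when $\operatorname{char}k=2$, since distinct theta-characteristics then have the same reduction even if $X$ has good reduction, and reduction does not preserve parity.

In this paper we show that local parities exist in every residue characteristic, but that their number depends on the metric of $\Gamma$. Group the connected components of $P\cup V_+$ into \emph{clusters}, by joining two of them whenever their distance is at most $\val(4)$. To every lift $L$ of $[T_P]$ we attach a sign $s_L(C)\in\FF$ for each cluster $C$, and the sum of the signs is the parity of $L$. In Theorem~\ref{count} we prove that the number of lifts with given signs $s$ is
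\[
2^{b_1(G)}\prod_C n(C,s(C)).
\]
Here $n(C,\epsilon)=2^{2w(C)-1}$ if $C$ contains an edge, and $n(C,\epsilon)=2^{w(C)-1}(2^{w(C)}+(-1)^\epsilon)$ otherwise, where $w(C)$ is the total weight of $C$. Summing over $s$ gives \cite[Thm.~5.4]{CMP2} without the hypothesis on $k$, and an extension to higher roots of the canonical bundle (Corollary~\ref{parity}).

In the second part of the paper we prove that no further refinement is possible. By Theorem~\ref{fibers}, the connected components of the fiber of $S_g^{\an}\to T_g^{\trop}$ over $(\Gamma,[T_P])$ correspond to the sign functions on clusters, up to automorphisms. In particular the constant $\val(4)$ is optimal, and the boundary case is settled. For the remaining fields, those of characteristic $2$, we show in Proposition~\ref{char2} that the fibers are connected.

The essentially new case of both theorems is $\operatorname{char}k=2$. If $\operatorname{char}k\neq2$, then $\val(4)=0$, the pairs $(P,s)$ are the spin structures of \cite{CMP1}, and Theorem~\ref{fibers} is the analytic counterpart of the irreducibility theorem proved there.

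Like Jensen and Len, we work with Mumford's quadratic forms on the $2$-torsion of the Jacobian. The signs are Arf invariants of the summands in an orthogonal decomposition, obtained by localizing double covers along the skeleton. For the connectedness we extract transvections in the monodromy group from the periods of Mumford curves. The constant $\val(4)$, which governs the convergence of the square root, is familiar from the theory of wild covers; see \cite{CTT}.

\section{Preliminaries}

\subsection{Tropical curves and clusters}
Let $\Gamma=(G,w,\ell)$ be a stable tropical curve of genus $g\ge2$, with $G=(V,E)$ and distance function $d$. Subgraphs are viewed as closed subsets of $\Gamma$, and may have isolated vertices. For a subgraph $Z$ we write $w(Z)$ for its total weight and $g(Z)=b_1(Z)+w(Z)$. We set $V_+=\{v:w(v)>0\}$. The elements of $\cC_G=H_1(G,\FF)$ are the cyclic subgraphs. The divisor of a piecewise linear function is given by the sums of its outgoing slopes.

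Let $p_e$ be the mid-point of $e$. By \cite[Prop.~3.3]{CMP2}, the divisors
\[
T_P=\sum_{v\in V}\Big(\frac{\deg_P(v)}2-1+w(v)\Big)v+\sum_{e\notin P}p_e,\qquad P\in\cC_G,
\]
represent each theta-characteristic of $\Gamma$ exactly once. The points of $T_g^{\trop}$ are the isomorphism classes of pairs $(\Gamma,[T_P])$. If $\varphi_e$ is the function equal to $d(\cdot,V)$ on $e$ and to $0$ elsewhere, then
\begin{equation}\label{2T}
2T_P=K_\Gamma-\sum_{e\notin P}\dv\varphi_e .
\end{equation}

We fix an algebraically closed field $K$, complete for a non-trivial valuation $\val=-\log|\cdot|$, with valuation ring $R$ and residue field $k$. Except in Proposition~\ref{char2}, we assume $\operatorname{char}K\ne2$. We set
\[
\rho=\val(4)\ge0 .
\]
By the binomial series, an analytic function $u$ with $\val(u-1)>\rho$ is a square.

\begin{defi}
For $P\in\cC_G$ let $Z_P=P\cup V_+$. Consider the equivalence relation on the connected components of $Z_P$ generated by ``being at distance at most $\rho$''. A \emph{cluster} of $P$ is the union of the components in an equivalence class. We write $\Cl(P)$ for the set of clusters. A \emph{sign function} is a map $\Cl(P)\to\FF$.
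\end{defi}

\subsection{Specialization}\label{spec}
Let $X$ be a smooth projective curve over $K$ with skeleton $\Gamma$. We denote by $\tau$ the retraction $X^{\an}\to\Gamma$ and the induced maps on divisors and their classes. The slope formula \cite{BPR} reads $\tau(\dv f)=\dv(\log|f|)$.

We use the following facts from \cite{BL} and \cite{BR}, which hold for any skeleton of a curve of any genus. The image of $\tau\colon\Pic^0(X)\to\Pic^0(\Gamma)$ contains all torsion points. Its kernel is $\cJ(R)$, where $\cJ$ is the semi-abelian $\Pic^0$ of the semistable model. This group is divisible. It is an extension of the group of points of an abelian variety of dimension $w(G)$ by $H^1(\Gamma,R^\times)$, the group of line bundles with locally constant transition functions in $R^\times$.

We write $J_2=H^1(X,\mu_2)$ for the $2$-torsion of $\Pic(X)$, in additive notation, and view its elements as \'etale double covers. If $\alpha\in J_2$ is the cover defined by $\sqrt f$, then $\dv f$ is even, so the parity of the slope of $\log|f|$ is constant on each edge. Let $P(\alpha)$ be the set of edges where the slope is odd.

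Similarly, let $L=\mathcal O(D)$ be a theta-characteristic, with $2D=\dv\omega$. On the annulus over an open edge, with coordinate $x$, write $\omega=u\,dx/x$. Let $P(L)$ be the set of edges where the slope of $\log|u|$ is \emph{even}. Clearly $P(L+\alpha)=P(L)+P(\alpha)$.

\begin{Lem}\label{PL}
We have $P(L)\in\cC_G$ and $\tau(L)=[T_{P(L)}]$. Every $[T_P]$ has a lift.
\end{Lem}

\begin{proof}
The dualizing sheaf of the stable model defines a metric with $\|dx/x\|=1$, and the slope formula gives $2\tau(D)=K_\Gamma+\dv\log\|\omega\|$. Reducing modulo $2$ at each vertex, we see that $P=P(L)$ is cyclic. By \eqref{2T}, the divisor $2(\tau(D)-T_P)$ is the divisor of $\log\|\omega\|+\sum_{e\notin P}\varphi_e$, whose slopes are even. Hence $\tau(D)\sim T_P$. The last claim follows from the divisibility of $\cJ(R)$.
\end{proof}

In particular, $P(\alpha)$ is cyclic, and it vanishes if and only if $\alpha\in\cJ(R)$.

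The double covers pulled back from $\Gamma$ form a subgroup $H=H^1(\Gamma,\FF)$ of $J_2$. It is spanned by the classes $e^*$, for $e\in E$, where $e^*(P)=1$ if and only if $e\in P$. For a subgraph $Z\supset V_+$ we set
\[
H_Z=\ker\big(H\to H^1(Z,\FF)\big)=\operatorname{span}\{e^*:e\notin Z\},\qquad \dim H_Z=g-g(Z).
\]

\subsection{Quadratic forms}\label{quad}
Let $\pa{\ }{\ }$ be the Weil pairing on $J_2$, that is, the cup product, with values in $\FF$. By \cite{Mum}, the formula $q_L(\alpha)=h^0(L+\alpha)+h^0(L)\bmod 2$ defines a bijection from theta-characteristics to quadratic forms with polar form $\pa{\ }{\ }$. Moreover
\[
q_{L+\alpha}=q_L+\pa{\alpha}{\cdot},\qquad \Arf(q_L)=h^0(L)\bmod 2.
\]
The Arf invariant is additive on orthogonal sums. It is unchanged on passing to $N^\perp/N$, if the form vanishes on the subspace $N$. Finally,
\begin{equation}\label{arf}
\Arf(q+\pa a\cdot)=\Arf(q)+q(a).
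\end{equation}

\subsection{Mumford curves}\label{mum}
If $w=0$, then $\Pic^0(X)$ is the group of characters of $H_1(G,\ZZ)$ modulo the characters $\per(c,\cdot)$, where $\per$ is the multiplicative period pairing. This pairing is symmetric, and $\val\per(c,c')=\sum_e\ell(e)c_ec'_e$. A class $\alpha\in J_2$ is represented by a character whose square is some $\per(c,\cdot)$, and then $P(\alpha)=c\bmod 2$. The group $H$ consists of the characters with values $\pm1$, and
\begin{equation}\label{weil}
\pa\gamma\alpha=\gamma(P(\alpha))\qquad\text{for }\gamma\in H.
\end{equation}
The uniformization is defined over any complete field over which $X$ has split totally degenerate reduction. See \cite{MD} and \cite{GvdP}.

\section{Double covers along the skeleton}

We say that $\alpha\in J_2$ is \emph{split over} a subgraph $Z$ if the double cover is trivial over $\tau^{-1}(Z)$. By compactness, it is then trivial over the preimage of a neighborhood of $Z$. Hence no edge of $P(\alpha)$ meets $Z$.

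Fix a subgraph $Z\supset V_+$ and a class $\alpha$ with $P(\alpha)\subset Z$. We compactify $X^\circ=\tau^{-1}(\Gamma\ssm Z)$ by adding discs, as in \cite{Col}. An \emph{end} is a half-edge $h$ based at a vertex of $Z$ and not contained in $Z$. Choose a small positive $\varepsilon\in\val(K^\times)$. Over the initial open segment of $h$ of length $\varepsilon$ lies an annulus $A_h=\{0<\val x<\varepsilon\}$, where $\val x$ increases towards $Z$. Since $P(\alpha)\subset Z$, for $\varepsilon$ small the cover $\alpha$ is given on $A_h$ by $\sqrt{u_h}$, with $|u_h|=1$.

Glue to each $A_h$ the disc $D_h=\{\val x>0\}$. We obtain a smooth proper curve $Y\supset X^\circ$, possibly disconnected, with skeleton
\[
\Sigma=\{p\in\Gamma:d(p,Z)\ge\varepsilon\}.
\]
Each $D_h$ is attached at a leaf of $\Sigma$, and all weights of $\Sigma$ vanish. By Subsection~\ref{spec}, a line bundle on $Y$ with trivial specialization lies in $H^1(\Sigma,R^\times)$. In particular,
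\begin{equation}\label{top}
\text{a double cover of $Y$ with even slopes is pulled back from $\Sigma$.}
\end{equation}

\begin{Lem}\label{unique}
Let $Z\supset V_+$. If $P(\alpha)\subset Z$ and $\alpha$ is split over $Z$, then $\alpha\in H_Z$.
\end{Lem}

\begin{proof}
For $\varepsilon$ small, $\alpha$ is trivial on every $A_h$, so its restriction to $X^\circ$ extends to $Y$. By \eqref{top}, $\alpha$ is trivial locally over $\Gamma$. It is therefore pulled back from a cover of $\Gamma$, which is trivial on $Z$.
\end{proof}

\begin{Prop}\label{decomp}
Let $Z=Z_1\sqcup Z_2\supset V_+$ with $d(Z_1,Z_2)>\rho$. Every $\alpha\in J_2$ with $P(\alpha)\subset Z$ is a sum $\alpha_1+\alpha_2$, where $P(\alpha_i)\subset Z_i$, the class $\alpha_1$ is split over $Z_2$, and $\alpha_2$ is split over $Z_1$.
\end{Prop}

\begin{proof}
We may assume that both $Z_i$ are non-empty, and that $d(Z_1,Z_2)-2\varepsilon>\rho$. We say that an end, with its annulus, disc and leaf, has \emph{type $i$} if it is based in $Z_i$. Let $Y'$ be the union of $X^\circ$ and the discs of type $2$.

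Glue the trivial line bundles on $Y'$ and on the discs of type $1$ by the functions $u_h$. As $|u_h|=1$, the slope formula shows that the resulting line bundle on $Y$ has trivial specialization. Thus it is the square of some $\mathcal N\in H^1(\Sigma,R^\times)$. We get a nowhere vanishing section $f$ of $\mathcal N^2$ on $Y'$ such that, for $h$ of type $1$, the section $f/u_h$ extends without zeros to $D_h$. The function $\log|f|$ is well defined. It is harmonic on $\Sigma$, including at the leaves of type $1$, because it is constant on their annuli. Rescaling on each component, we may assume $|f|=1$. Let $\beta_1$ be the double cover of $Y'$ formed by the square roots of $f$ in $\mathcal N$.

We claim that $\beta_1$ is trivial on each disc $D$ of type $2$. Pass to the universal topological cover, where $f$ is a function and $\Sigma$ is replaced by a tree. Lift $D$, let $\zeta$ be its leaf, and let $c$ be the value of $f$ at a $K$-point of $D$. We may assume that $f$ is not constant. The function $\phi=\log|f-c|$ satisfies $\phi\le0$. At a point of the tree other than a leaf of type $1$, the sum of its outgoing slopes is the number of zeros of $f-c$ retracting to that point. This number is non-negative, and it is positive at $\zeta$. Hence there is a path from $\zeta$ along which $\phi$ grows with slope at least $1$, and which can be prolonged until it meets a leaf of type $1$. Therefore
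\[
\phi(\zeta)\le-(d(Z_1,Z_2)-2\varepsilon)<-\rho.
\]
So $\val(f/c-1)>\rho$ on $D$, which proves the claim.

Exchanging the types, we construct a cover $\beta_2$ which is trivial on the discs of type $1$. The cover $\alpha-\beta_1-\beta_2$ of $X^\circ$ extends over all the discs and has even slopes. By \eqref{top} it is trivial on every $A_h$. Thus $\beta_1$ is isomorphic to $\alpha$ on the annuli of type $1$, and trivial on those of type $2$. Glue $\alpha$ near $Z_1$, the cover $\beta_1$ on $X^\circ$, and the trivial cover near $Z_2$. The result is a double cover $\alpha_1$ of $X^{\an}$, hence of $X$. The classes $\alpha_1$ and $\alpha_2=\alpha-\alpha_1$ have the required properties.
\end{proof}

\section{Families of curves with given skeleton}

A point of a $K$-analytic family defines a curve over a complete algebraically closed extension of $K$. The preceding notions apply to this curve, and are unchanged by further extension.

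\subsection{Charts and the generic curve}
Consider a stable curve over $k$ with dual graph $G'$. By \cite{DM} it has an affine \'etale neighborhood $U\to\ov{\mathcal M}_{g,R}$ carrying functions $t_f$, for $f\in E(G')$, with the following properties. The $t_f$ define a smooth map to affine space. The singular locus of the universal curve consists of one section over each divisor $t_f=0$, with formal equation $xy=t_f$. Every intersection of these divisors in $U_k$, including $U_k$ itself, is irreducible. We call $U$ a \emph{chart} centered at the given curve.

For $\ell'\in\RR_{\ge0}^{E(G')}$, let $U(\ell')$ be the locus $\val t_f=\ell'(f)$ in the generic fiber of the formal completion of $U$. The curves over $U(\ell')$ have skeleton $(G',\ell')$, with edges of length zero contracted. If the lengths lie in $\val(K^\times)$, then $U(\ell')$ has a smooth affine formal model whose special fiber is the product of a stratum of $U_k$ and a torus. Hence $U(\ell')$ is a connected affinoid with a single Shilov point $\xi(\ell')$. For other lengths the same conclusion follows by extending scalars.

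We call $G'$ \emph{maximal} if it is trivalent with all weights zero. In this case the map $(t_f)$ is \'etale, and $\xi(\ell')$ is the only point over the Gauss point of the corresponding polyradius. By compactness, $\ell'\mapsto\xi(\ell')$ is then continuous.

\begin{Lem}\label{generic}
Consider two sets $U_1(\ell_1)$ and $U_2(\ell_2)$, with arbitrary identifications of both skeleta with $\Gamma$. The curves over their Shilov points become isomorphic over a common valued extension, by an isomorphism inducing the identity of $\Gamma$.
\end{Lem}

\begin{proof}
We may extend scalars. The two strata are \'etale over the irreducible stack $\prod_v\mathcal M_{w(v),\deg(v)}$, so their images share a $k$-point. Choose a chart centered at this point and \'etale over both $U_i$. The functions $t_e$, for $e\in E$, agree up to units. The induced maps of smooth formal models are therefore \'etale, and preserve Shilov points.
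\end{proof}

We call this curve the \emph{generic curve} with skeleton $\Gamma$. Since finitely many charts cover $\ov{\mathcal M}_{g,k}$, the map $M_g^{\an}\to M_g^{\trop}$ is continuous and proper (compare \cite{ACP}). Its fiber over $\Gamma$ is covered by finitely many sets $U(\ell)$, and is connected by the lemma.

\subsection{Variation in families}
Fix a chart $U$ and a contraction $G'\to G$. Let $\Omega$ be the union of the $U(\ell')$ such that $\ell'(e)>0$ for all $e\in E$. The skeleton of every curve over $\Omega$ contracts to $G$, and we denote a subgraph of $G$ and its preimage by the same letter. Let $\wt\Omega\to\Omega$ be the finite \'etale cover parametrizing symplectic bases of $J_2$. On $\wt\Omega$ the group $J_2$, the set of theta-characteristics and the forms $q_L$ are constant.

\begin{Lem}\label{open}
The following hold on $\wt\Omega$.
\begin{enumerate}
\item For $\alpha\in J_2$ and $Z\subset G$, the locus where $\alpha$ is split over $Z$ is open.
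\item For $e\in E$, the class $e^*$ is locally constant.
\item For $e\in E$, the condition $e\in P(L)$ is open and closed.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The sets $\tau^{-1}(Z)$ form an analytic domain, namely the locus whose reduction avoids the nodes and subcurves indexed by the edges and vertices of $G$ outside $Z$. Its projection $\pi$ to the base is compact. By \cite[Thm.~5.3.1]{Ber}, the stalks of $R^1\pi_*\mu_2$ are the cohomology groups of the geometric fibers. The locus where a section of a sheaf vanishes is open.

(2) By Lemma~\ref{unique}, the classes split over $G-e$ are $0$ and $e^*$. Also $e^*=0$ exactly when $e$ is a bridge of $G$. Now apply (1).

(3) \'Etale locally on the base, $L$ is a line bundle on the family whose square is the canonical bundle. Choose a meromorphic section whose divisor does not contain a given fiber, and write its square as $u\,dx/x$ on the annulus $|t_e|<|x|<1$. Choose a circle $|x|=r$ on which $u$ is invertible in that fiber. In nearby fibers $u$ is still invertible on this circle, and its dominant Laurent monomial has the same exponent.
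\end{proof}

Every curve with skeleton $\Gamma$ is joined to the generic one by a connected set $U(\ell)$. The generic curve is in turn joined to a Mumford curve, as follows. Choose a maximal $G'$ contracting to $G$, extend $\ell$ by zero, and follow $\xi(\ell')$ while all lengths increase linearly from $\ell$ to values greater than $2\rho$. We call this two-step process \emph{stretching}. It never decreases the distance between subgraphs of $G$.

\begin{Prop}\label{qH}
For every $X$ and every $\gamma\in H$ we have
\[
q_L(\gamma)=\gamma(P(L)),\qquad \pa\gamma\alpha=\gamma(P(\alpha)).
\]
In particular $H_Z^\perp=\{\alpha:P(\alpha)\subset Z\}$, and $H^\perp=J_2\cap\cJ(R)$.
\end{Prop}

\begin{proof}
The second formula follows from the first. By Lemma~\ref{open} and stretching, it is enough to prove the first for Mumford curves, where we argue as in \cite{JL}. The class $[T_0]$ is not effective \cite{Zha}, so its lifts have no sections. Hence $q_{L_0}$ vanishes on $H$ for such a lift $L_0$. Now apply \eqref{weil} to $\alpha=L-L_0$.
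\end{proof}

\begin{Prop}\label{orth}
Let $Z=Z_1\sqcup Z_2\supset V_+$ with $d(Z_1,Z_2)>\rho$. Let $W_1$, respectively $W_2$, be the group of classes in $H_Z^\perp$ which are split over $Z_2$, respectively $Z_1$. Then $W_1$ and $W_2$ are locally constant over each $U(\ell)$, and
\[
W_1\cap W_2=H_Z,\qquad W_2=W_1^\perp,\qquad \dim W_1/H_Z=2g(Z_1).
\]
\end{Prop}

\begin{proof}
Lemma~\ref{unique} gives $W_1\cap W_2=H_Z$, and Proposition~\ref{decomp} gives $W_1+W_2=H_Z^\perp$. Thus $\dim W_1+\dim W_2=2g$.

This applies at every point of $\wt\Omega$ where $d(Z_1,Z_2)>\rho$. There, by dimension, $H_Z$ is spanned by the $e^*$ with $e\in E\ssm Z$, so it is locally constant. By Lemma~\ref{open}(1), each $W_i$ can only grow at nearby points. As the sum of the dimensions is constant, both are locally constant. By stretching, it remains to prove the orthogonality and the dimension formula for a Mumford curve whose edges are all longer than $2\rho$.

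On such a curve, $\alpha\mapsto P(\alpha)$ maps $W_1$ onto $H_1(Z_1,\FF)$ by Proposition~\ref{decomp}. Its kernel is the kernel of $H\to H^1(Z_2,\FF)$. So $\dim W_1=g(Z_1)+g-g(Z_2)$, as required.

Let $\alpha_i\in W_i$ and $e\notin Z$. Over a closed segment of length greater than $2\rho$ centered at $p_e$, the cover $\alpha_i$ is given by $\sqrt{1+u}$, where $u$ is a Laurent series without constant term and $|u|<1$. Then $\val u>\rho$ near $p_e$, so $\alpha_i$ is trivial there. Remove from $\Gamma$ all the points $p_e$ with $e\notin Z$, and let $O_i$ be the union of the components meeting $Z_i$. The restriction of $\alpha_i$ over $O_i$ extends by the trivial cover to a class $\alpha_i'$ with compact support over $O_i$. By Lemma~\ref{unique}, $\alpha_i-\alpha_i'\in H_Z$. Since $O_1\cap O_2=\emptyset$, we get $\pa{\alpha_1}{\alpha_2}=\pa{\alpha_1'}{\alpha_2'}=0$.
\end{proof}

\section{Lifting theta-characteristics with prescribed signs}

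Fix $P\in\cC_G$ and set $Z=Z_P$. For $C\in\Cl(P)$ let
\[
W_C=\{\alpha\in H_Z^\perp:\alpha\text{ is split over }Z\ssm C\},\qquad \ov W_C=W_C/H_Z .
\]
Apply Proposition~\ref{orth} to $Z_1=C$ and $Z_2=Z\ssm C$. It shows that $\ov W_C$ is non-degenerate of dimension $2g(C)$, and orthogonal to $\ov W_{C'}$ for $C'\ne C$. Comparing dimensions, we obtain an orthogonal decomposition
\begin{equation}\label{sum}
H_Z^\perp/H_Z=\bigoplus_{C\in\Cl(P)}\ov W_C .
\end{equation}
If $L$ is a lift of $[T_P]$, then $q_L$ vanishes on $H_Z$ by Proposition~\ref{qH}, so it descends to \eqref{sum}.

\begin{defi}
The \emph{sign function} of $L$ is $s_L(C)=\Arf(q_L|_{\ov W_C})$.
\end{defi}

Set $N_m^\pm=2^{m-1}(2^m\pm1)$. If $C$ contains an edge, we put $n(C,0)=n(C,1)=2^{2w(C)-1}$. Otherwise we put $n(C,0)=N^+_{w(C)}$ and $n(C,1)=N^-_{w(C)}$. All these numbers are positive.

\begin{Thm}\label{count}
Let $\operatorname{char}K\neq2$, with $k$ arbitrary. Let $X$ be a curve with skeleton $\Gamma$, and let $P\in\cC_G$.
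\begin{enumerate}
\item For every lift $L$ of $[T_P]$ we have $h^0(L)\equiv\sum_{C}s_L(C)\pmod 2$.
\item For every sign function $s$, the number of lifts $L$ of $[T_P]$ with $s_L=s$ is
\[
2^{b_1(G)}\prod_{C\in\Cl(P)}n(C,s(C)).
\]
\item The pair $(P(L),s_L)$ is locally constant over each $U(\ell)$.
\end{enumerate}
\end{Thm}

\begin{proof}
Part (1) follows from \eqref{sum} and Subsection~\ref{quad}. Part (3) follows from Lemma~\ref{open} and Proposition~\ref{orth}.

By Proposition~\ref{qH}, the lifts of $[T_P]$ correspond to the quadratic forms $q$ with $q(\gamma)=\gamma(P)$ on $H$. We have $H/H_Z=\bigoplus_C H^1(C,\FF)$, and $H^1(C,\FF)$ is an isotropic subspace of $\ov W_C$. To give $q$, we first choose on each $\ov W_C$ a form $q_C$ with $q_C(\gamma)=\gamma(P\cap C)$ on $H^1(C,\FF)$. We then choose one of the $2^{\dim H_Z}$ extensions of their sum from $H_Z^\perp$ to $J_2$.

There are $2^{b_1(C)+2w(C)}$ choices for $q_C$. If $C$ contains an edge, pick $\gamma\in H^1(C,\FF)$ with $\gamma(P\cap C)=1$. By \eqref{arf}, adding $\pa\gamma\cdot$ permutes the choices and changes the Arf invariant, so each value occurs for half of them. If $C$ has no edges, then $q_C$ is an arbitrary form in dimension $2w(C)$, and the two values occur $N^\pm_{w(C)}$ times. In both cases $2^{b_1(C)}n(C,s(C))$ choices have invariant $s(C)$. Since $\dim H_Z+\sum_Cb_1(C)=b_1(G)$, this proves (2).
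\end{proof}

\begin{Cor}\label{parity}
If $P\ne0$, then $[T_P]$ has $2^{2g-b_1(G)-1}$ even lifts and as many odd ones. The class $[T_0]$ has $2^{b_1(G)}N^+_{w(G)}$ even lifts and $2^{b_1(G)}N^-_{w(G)}$ odd ones.

More generally, let $m$ be invertible in $K$, and let $[T]\in\Pic(\Gamma)$ satisfy $m[T]=[T_P]$. The number of $2m$-th roots $M$ of the canonical bundle with $\tau(M)=[T]$ and $s_{mM}=s$ is $m^{2g-b_1(G)}$ times the number in Theorem~\ref{count}(2).
\end{Cor}

\begin{proof}
The sum and the difference of the numbers of even and odd lifts are $2^{b_1(G)}\prod_C(n(C,0)\pm n(C,1))$. The sum is $2^{2g-b_1(G)}$. The difference is $0$ if $P\ne0$, and $2^g$ if $P=0$.

By Subsection~\ref{spec}, specialization is surjective on $m$-torsion, with kernel of order $m^{2g-b_1(G)}$. So each lift of $[T_P]$ has exactly this many $m$-th roots specializing to $[T]$.
\end{proof}

\begin{rem}
Since $N_m^++N_m^-=4^m$ and $N_m^+-N_m^-=2^m$, the sums over subsets of $V$ in \cite[Thm.~5.4(2)]{CMP2} equal $N^\pm_{w(G)}$. Thus Corollary~\ref{parity} contains that theorem.
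\end{rem}

\section{Monodromy}

In this section we assume that $\val(K^\times)$ is countable and contains the edge lengths of $\Gamma$.

\subsection{The monodromy group}
Let $\wt M$ be the analytification of the coarse moduli space of curves with a symplectic basis of $J_2$. Its quotient by $\Sp_{2g}(\FF)$ is $M_g^{\an}$. Hence the fiber $\wt M_\Gamma$ of $\wt M\to M_g^{\trop}$ has finitely many connected components, which are permuted transitively. For a curve $X$ with skeleton $\Gamma$, choose a basis of $J_2$, and let $\Mon(X)\subset\Sp(J_2)$ be the stabilizer of the corresponding component. This subgroup does not depend on the basis, and it is locally constant over each $U(\ell)$.

For $a\in J_2$ let $\sigma_a(x)=x+\pa xa a$. We set
\[
\Delta=\{a\in H^\perp:\sigma_a\in\Mon(X)\}.
\]

\begin{Lem}\label{mon}
\begin{enumerate}
\item If $X'$ is close enough to $X$ in $\wt M$, then $\Mon(X')\subset\Mon(X)$.
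\item The set $\Delta$ is invariant under $\Mon(X)$. In particular, if $a,b\in\Delta$ and $\pa ab=1$, then $a+b\in\Delta$.
\item For every $P$, the image in \eqref{sum} of an element of $\Delta$ has at most one non-zero component.
\end{enumerate}
\end{Lem}

\begin{proof}
Choose disjoint open neighborhoods of the components of $\wt M_\Gamma$, permuted by $\Sp_{2g}(\FF)$. By properness their union contains all nearby fibers. Each component of such a fiber lies in one of the neighborhoods, which gives (1).

A point of $\wt M_\Gamma$ determines the vectors $e^*$ and all the subspaces $W_C$ of $\FF^{2g}$, up to relabeling by $\Aut(\Gamma)$. These data are locally constant on the finitely many compact sets given by charts, hence on $\wt M_\Gamma$. So each element of $\Mon(X)$ permutes the $e^*$ and the $W_C$ as some $\theta\in\Aut(\Gamma)$ does. In particular it preserves $H$, and (2) follows.

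For $a\in\Delta$, the element $\sigma_a$ fixes every $e^*$, so $\theta P=P$ and $\sigma_a$ permutes the summands of \eqref{sum}. Each summand has dimension at least $2$, so it contains a non-zero fixed vector and is preserved. If $a$ pairs non-trivially with $x\in\ov W_C$, its image is therefore $\sigma_a(x)-x\in\ov W_C$.
\end{proof}

\subsection{Periods of Mumford curves}

\begin{Lem}\label{periods}
Let $G'$ be maximal, and let the lengths $\ell'(f)>0$ be $\mathbb Q$-linearly independent modulo $\val(K^\times)$. For the curve over $\xi(\ell')$, the set $\Delta$ contains $f^*$ for every edge $f$, and contains $f^*+f'^*$ whenever $d(f,f')<\rho$.
\end{Lem}

\begin{proof}
The curve is a Mumford curve over the completion $K'$ of the field generated over $K$ by the $t_f$. The value group of $K'$ is $\val(K^\times)\oplus\bigoplus_f\ZZ\ell'(f)$. The Galois group of $K'$ acts on $J_2$ through $\Mon$, because conjugate bases define the same point of $\wt M$.

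Orient the edges. Extend $\per$ to a homomorphism $\operatorname{Sym}^2H_1(G',\ZZ)\to K'^\times$, and view an element $Q$ of its domain as a quadratic form on $H^1(G',\ZZ)$. By Subsection~\ref{mum}, a Galois element multiplying each $\sqrt{\per(Q)}$ by $(-1)^{Q(\gamma)}$ acts as $\sigma_\gamma$. By Kummer theory such an element exists, provided $Q(\gamma)$ is even whenever $\per(Q)$ is a square in $K'$.

Assume then that $\per(Q)$ is a square. Its valuation is $\sum_fQ(f^*)\ell'(f)$, so every $Q(f^*)$ is even. Let $b(f,f')$ be the value of the polar form of $Q$ on $f^*,f'^*$. It remains to show that $d(f,f')\ge\rho$ whenever $b(f,f')$ is odd.

\emph{Step 1: a product formula.} Let $\Pi$ be the Schottky group. It acts freely on the universal cover of $G'$, a tree in the Berkovich line. Choose equivariantly, for each vertex $u$ of the tree, a $K'$-point $x_u$ retracting to $u$. Put $y_u=x_u+\epsilon$ for one vertex in each orbit, and extend equivariantly. For an edge $\tilde f$ from $u$ to $u'$, consider the divisors $x(\tilde f)=(x_{u'})-(x_u)$ and $y(\tilde f)=(y_{u'})-(y_u)$. Denote by $[\ ,\ ]$ the cross-ratio, a symmetric pairing on divisors of degree zero. Writing cycles as sums of edges, the period formula of \cite{MD} becomes
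\[
\per(c,c')=\prod_{f,f'}\kappa_\epsilon(f,f')^{c_fc'_{f'}},\qquad
\kappa_\epsilon(f,f')=\prod_{\lambda\in\Pi}[x(\tilde f),y(\lambda\tilde f')].
\]
Only finitely many cross-ratios degenerate as $\epsilon\to0$. Let $\kappa(f,f')\in K'^\times$ be the leading coefficient of $\kappa_\epsilon(f,f')$ in $\epsilon$. As the periods do not depend on $\epsilon$, the formula holds with $\kappa$ in place of $\kappa_\epsilon$. Exchanging $f$ and $f'$ amounts to exchanging $x$ and $y$, so $\kappa(f',f)=\pm\kappa(f,f')$. Since $-1$ is a square and the $Q(f^*)$ are even,
\begin{equation}\label{prod}
\prod_{\{f,f'\}:\ b(f,f')\text{ odd}}\kappa(f,f')
\end{equation}
is a square. If $f$ and $f'$ are disjoint, $\kappa(f,f')$ is the product of the cross-ratios $[x(\tilde f),x(\tilde f')]$ over the $\Pi$-orbits of pairs of lifts. The valuation of such a cross-ratio minus $1$ is the distance between the two geodesics, that is, $d(\tilde f,\tilde f')$.

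\emph{Step 2: the leading term.} Modulo $2$, the classes of the three edges at a vertex have sum zero, a loop being counted twice. It follows that $b(f,f')$ is even if $f$ and $f'$ meet. Suppose that some $b(f,f')$ is odd, and choose such a pair at minimal distance $\delta>0$. A shortest path between $f$ and $f'$ is simple. By independence of the lengths, it is the only simple path of length $\delta$.

Lift this path to the tree. Let $\tilde f_1,\tilde f_2$ be the two other edges at its first vertex, and $\tilde f'_1,\tilde f'_2$ those at its last vertex. If $h$ is the first edge of the path, then $b(h,f'_j)$ is even by minimality, so $b(f_1,f_j')\equiv b(f_2,f_j')$. The same holds at the other end. Hence all four numbers $b(f_i,f'_j)$ are odd.

Thus exactly four cross-ratios in \eqref{prod} come from edges at distance $\delta$, namely the $[x(\tilde f_i),x(\tilde f'_j)]$. All others come from edges at greater distance. Modulo squares we may invert any of the four. Their product then becomes the cross-ratio of the geodesics through $\tilde f_1\cup\tilde f_2$ and $\tilde f'_1\cup\tilde f'_2$, which are again at distance $\delta$. We conclude that there is a square $(1+z)^2$ in $K'$ with $\val(2z+z^2)=\delta$.

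If $\val z<\val 2$, then $\delta=2\val z$. This is impossible, since $\delta$ is a sum of distinct lengths $\ell'(f)$. Therefore $\val z\ge\val2$, and $\delta\ge\rho$.
\end{proof}

\subsection{Vertices of positive weight}
For $P=0$ we write the decomposition \eqref{sum} as
\[
H^\perp/H=\bigoplus_{D\in\Cl(0)}B_D,\qquad \dim B_D=2w(D),
\]
and we denote by $\bar a$ the image of $a\in H^\perp$. Let $\Delta_D$ be the set of $a\in\Delta$ with $\bar a\in B_D\ssm\{0\}$. By Lemma~\ref{mon}(3), every element of $\Delta\ssm H$ lies in some $\Delta_D$.

\begin{Prop}\label{enough}
For the generic curve $X$ with skeleton $\Gamma$, the following hold.
\begin{enumerate}
\item We have $e^*\in\Delta$ for $e\in E$, and $e^*+e'^*\in\Delta$ if $d(e,e')\le\rho$.
\item If $d(e,D)\le\rho$, there is $a\in\Delta_D$ with $a+e^*\in\Delta$.
\item The map $\Delta_D\to B_D\ssm\{0\}$ is surjective.
\end{enumerate}
\end{Prop}

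\begin{proof}
\emph{Step 1: approximation by Mumford curves.} Let $G'$ be a maximal graph contracting to $G$. Choose lengths $\ell_n\to\ell$ as in Lemma~\ref{periods}. If $\rho>0$, take $\ell_n$ so close to $(1-1/n)\ell$ that two edges are at $\ell_n$-distance less than $\rho$ whenever their images in $\Gamma$ are at distance at most $\rho$.

Lift the points $\xi(\ell_n)$ to $\wt\Omega$. After passing to a subsequence, the vectors $f^*\in\FF^{2g}$, for $f\in E(G')$, do not depend on $n$. The lifts have a cluster point over $\xi(\ell)$, and we use it to view the $f^*$ as elements of $J_2$ for $X$. They span a Lagrangian subspace $\Lambda$. By Lemma~\ref{open}(2), for $e\in E$ the class $e^*$ has its usual meaning, so $H\subset\Lambda\subset H^\perp$.

By Lemmas~\ref{mon}(1) and \ref{periods}, every $f^*$ lies in $\Delta$. If $\rho>0$, so does $f^*+f'^*$ whenever the images of $f$ and $f'$ are at distance at most $\rho$.

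Suppose that $f$ lies on a cycle contracted to a vertex $v\in D$. Then $f^*\notin H$, as $H$ vanishes on this cycle. For $D'\ne D$, the classes in $W_{D'}$ are split over $v$. By Lemma~\ref{open}(1) they are split over $f$ on nearby curves, so they are orthogonal to $f^*$. Hence $f^*\in\Delta_D$.

\emph{Step 2: the case $\rho=0$.} If $e\neq e'$ meet, choose $G'$ in which they still meet. Then $e^*+e'^*$ is the class of the third edge at their common vertex, which proves (1). For (2) we have $D=\{v\}$, and we argue likewise, choosing $G'$ in which $e$ meets a cycle contracted to $v$.

Here $H^\perp$ consists of the \'etale double covers of the stable model, and $B_D$ is the $2$-torsion of the Jacobian of the normalized component indexed by $v$. The stack in the proof of Lemma~\ref{generic} remains irreducible if we add a non-zero point of this group to the data \cite[\S5]{DM}. That proof then shows that $\Mon(X)$ is transitive on $B_D\ssm\{0\}$. As $\Delta_D\neq\emptyset$, we get (3).

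From now on $\rho>0$, so that $\operatorname{char}k=2$. Choose $G'$ with $w(v)$ loops contracted to each vertex $v$. Step~1 gives (1) and (2), and it remains to prove (3).

\emph{Step 3: $\Delta$ spans $H^\perp$.} Let $I=\Delta^\perp$, so that $H\subset I\subset\Lambda$. We must show that $I=H$. Call a point of $J_2$ \emph{small} if it extends to a point of $\cJ$ congruent to the origin modulo $2$. This is a closed condition on $\wt\Omega$. A cover pulled back from the skeleton is small, since it defines a line bundle on the stable model with transition functions $\pm1$. Passing to the limit, all elements of $\Lambda$, hence of $I$, are small on $X$.

Take now a chart $U$ centered at a curve with dual graph $G$ whose normalized components have $2$-rank zero, for instance the curves $y^2+y=x^{2w(v)+1}$. Over the formal model of $U(\ell)$, the group scheme $\cJ[2]$ is separated, flat and quasi-finite of constant rank, hence finite. Its generic fiber is \'etale over $U(\ell)$ with fibers $H^\perp$, and the groups $I$ form an open and closed subspace of it.

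Let $z$ belong to the augmentation ideal of $\cJ[2]$. The coefficients of the characteristic polynomial of $z/2$ on this subspace are functions on $U(\ell)$. They have absolute value at most $1$ at the Shilov point, by the first paragraph and Lemma~\ref{generic}, and therefore everywhere. So the elements of $I$ are small at every point of $U(\ell)$.

Consider a $K$-point reducing to the center of the chart. In coordinates on the formal group of $\cJ$, a small point has the form $2y$ with $y\in R^g$. Multiplication by $2$ has linear term $2z$, and over $k$ it is the composition of Frobenius and Verschiebung. Dividing the equation $[2](2y)=0$ by $4$ and reducing, we obtain
\[
\bar y+A\,(\bar y_1^{\,2},\dots,\bar y_g^{\,2})=0,
\]
where $A$ is the Hasse--Witt matrix of the stable reduction. Its stable rank is $b_1(G)$, so there are $2^{b_1(G)}$ solutions. Two small points with the same $\bar y$ differ by a $2$-torsion point $z$ with $|z|<|2|$. For such $z$ we have $|[2](z)|=|2z|$, so $z=0$. Hence $|I|\le2^{b_1(G)}$, and $I=H$.

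\emph{Step 4: linear algebra.} We argue in the style of \cite{Jan}. By Step~3, the image of $\Delta_D$ spans $B_D$. If $w(D)=1$, then (3) follows from Lemma~\ref{mon}(2). Assume $w(D)\ge2$, and let $a_1,\dots,a_{w(D)}\in\Delta_D$ be the classes of the loops contracted to $D$. Their images form a basis of a Lagrangian subspace of $B_D$. Since $D$ is a cluster, the graph joining $i$ and $j$ when $a_i+a_j\in\Delta$ is connected. Say $a_1+a_2\in\Delta$.

Let $\Phi$ be maximal among the subspaces contained in $\Delta$ which contain $a_1,a_2$ and map injectively to $B_D$. We first observe the following.
\begin{equation}\label{coset}
\text{If $x\in\Delta$ and $y\in x+\Phi$, and $x,y\notin\Phi^\perp$, then $y\in\Delta$.}
\end{equation}
If $\pa xy=1$, this is Lemma~\ref{mon}(2) applied to $x$ and $y-x$. Otherwise choose $u\in\Phi$ with $\pa xu=\pa yu=1$, and apply the first case to $x,x+u$ and then to $x+u,y$.

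Suppose that $\Phi\cap\Phi^\perp$ contains some $r\ne0$. Choose $x\in\Delta_D$ with $\pa xr=1$. Then $\bar x\notin\ov\Phi$, and $x+\Phi\subset\Delta$ by \eqref{coset}, contradicting maximality. So $B_D=\ov\Phi\oplus\ov\Phi^\perp$.

Suppose next that $x\in\Delta_D$ and that $\bar x$ lies in neither summand. The coset $x+\Phi$ has a single element $z$ orthogonal to $\Phi$, and its other elements lie in $\Delta$ by \eqref{coset}. Thus $\Delta$ contains the six non-zero vectors other than $z$ in the isotropic space spanned by $a_1,a_2,z$. The product of the seven transvections of this space is the identity, because the points of an affine plane over $\FF$ have sum zero. So $z\in\Delta$, again contradicting maximality.

Therefore each $\bar a_i$ lies in one of the two summands, and adjacent ones lie in the same summand. So $\ov\Phi$ contains a Lagrangian subspace. Being non-degenerate, it equals $B_D$.
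\end{proof}

\section{The fibers of the specialization map}

We write $\Aut(\Gamma,P)$ for the stabilizer of $P$ in $\Aut(\Gamma)$.

\begin{Thm}\label{fibers}
Let $\operatorname{char}K\ne2$, with $k$ arbitrary. Let $\mathcal F$ be the fiber of $S_g^{\an}\to T_g^{\trop}$ over any point $(\Gamma,[T_P])$. Then $(X,L)\mapsto s_L$ induces a bijection
\[
\pi_0(\mathcal F)\longrightarrow \FF^{\Cl(P)}/\Aut(\Gamma,P).
\]
\end{Thm}

\begin{proof}
An extension of complete algebraically closed fields induces on analytifications a proper surjection. Its fibers are connected, because the tensor product of multiplicative norms over an algebraically closed field is multiplicative \cite[\S3]{Poi}. So it does not change $\pi_0(\mathcal F)$. Passing to a subfield and then to an extension, we may assume that $K$ is as in Section~6.

The fiber $\mathcal F$ is covered by the images of finitely many finite \'etale covers of sets $U(\ell)$. By Theorem~\ref{count}, the map in the statement is therefore well defined and surjective. Moreover, every component of $\mathcal F$ contains a pair $(X,L)$ with $X$ the generic curve. By Lemma~\ref{generic}, we can change $s_L$ by any element of $\Aut(\Gamma,P)$ without changing the point of $\mathcal F$. It thus suffices to connect two lifts $L,L'$ of $[T_P]$ on $X$ such that $s_L=s_{L'}$.

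If $a\in\Delta$ and $q_L(a)=0$, then $q_L\circ\sigma_a=q_{L+a}$. Hence $(X,L)$ and $(X,L+a)$ lie in the image of one component of $\wt M_\Gamma$, under the map to $S_g^{\an}$ defined by a quadratic form. This image lies in $\mathcal F$ by Theorem~\ref{count}(3). We call $L\mapsto L+a$ a \emph{move}. Moves preserve $P$, and they preserve the sign function by Lemma~\ref{mon}(3) and \eqref{arf}. We shall join $L$ to $L'$ by moves.

Let $D\in\Cl(0)$ and $a,a'\in\Delta_D$. By Proposition~\ref{enough}(3) there is $c\in\Delta_D$ with $\pa ac=\pa{a'}c=1$. Then $\sigma_c\sigma_{a'}\sigma_a\sigma_c$ maps $a$ to $a'$ and fixes $H$ pointwise. So the set
\[
A_D=\{\gamma\in H:a+\gamma\in\Delta\}
\]
does not depend on $a\in\Delta_D$, and is therefore a subgroup. By Proposition~\ref{enough}(2), it contains $e^*$ whenever $d(e,D)\le\rho$.

We have $L'-L\in H^\perp$. Suppose that its component in $B_D$ is non-zero, and lift it to $a\in\Delta_D$. There are two cases.

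If $d(e,D)\le\rho$ for some $e\in P$, then $q_L(e^*)=1$. So $q_L$ vanishes on one of $a$ and $a+e^*$, both of which lie in $\Delta_D$.

Otherwise $D$ is also a cluster of $P$. The corresponding summand $\ov W_D$ of \eqref{sum} maps isometrically to $B_D$, hence isomorphically by dimension. By Lemma~\ref{mon}(3), the image of $a$ lies in this summand. Then \eqref{arf} gives $q_L(a)=s_{L'}(D)-s_L(D)=0$.

In both cases a move removes the component in $B_D$ and leaves the others unchanged. So we may assume that $L'-L=\sum_{e\in F}e^*$ for some $F\subset E$. By \eqref{arf} and Proposition~\ref{qH}, the equality $s_L=s_{L'}$ says that each cluster of $P$ contains an even number of edges of $F$. By the definition of cluster, $L'-L$ is then a sum of classes $\gamma$ of the following kinds:
\begin{enumerate}
\item $e^*$, with $e\notin P$;
\item $e^*+e'^*$, with $e,e'\in P$ and $d(e,e')\le\rho$;
\item $e^*+e'^*$, with $e,e'\in P$ both within distance $\rho$ of some $D\in\Cl(0)$.
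\end{enumerate}
In each case $q_L(\gamma)=0$ for every lift $L$ of $[T_P]$. In the first two cases, adding $\gamma$ is a move by Proposition~\ref{enough}(1). In the third, $\gamma\in A_D$. Choose $a\in\Delta_D$ with $q_L(a)=0$, as above. Adding $a$ and then $a+\gamma$ are moves, and they lead from $L$ to $L+\gamma$.
\end{proof}

\begin{example}
Let $K=\mathbb C_2$ with $\val(2)=1$. Let $\Gamma$ consist of two loops of different lengths joined by a bridge of length $l$, with zero weights, and let $P$ be the union of the loops. The class $[T_P]$ has two even and two odd lifts. If $l>2$, they have four different sign functions and $\mathcal F$ has four connected components. If $l\le2$, there is one cluster and $\mathcal F$ has only two components.
\end{example}

Suppose finally that $\operatorname{char}K=2$. Theta-characteristics then form a finite flat torsor under the $2$-torsion of the Jacobian, and $S_g$ denotes its coarse moduli space. A curve of $2$-rank $r$ has $2^r$ of them, so $\Gamma$ does not in general determine the number of lifts. The definition of $P(L)$, the charts, and Lemmas~\ref{PL}, \ref{generic} and \ref{open}(3) remain valid with the same proofs. In the last one, $\wt\Omega$ is replaced by this torsor.

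\begin{Prop}\label{char2}
If $\operatorname{char}K=2$, every fiber of $S_g^{\an}\to T_g^{\trop}$ is connected.
\end{Prop}

\begin{proof}
Extending $K$, we may assume that $\ell(e)=\val c_e$ with $c_e\in R$. Take a chart $U$ defined over $\ov{\mathbb F}_2$ and centered at a curve with dual graph $G$ whose normalized components have $2$-rank zero. By \cite[Thm.~2.3]{FvdG}, the locus of stable curves of genus $g$ and $2$-rank at most $r$ has pure codimension $g-r$. Let $N$ be a component, over $\ov{\mathbb F}_2$ and through the center, of this locus for $r=b_1(G)$.

The same theorem, applied to the components of the curve, shows that the equations $t_e=0$ cut out a subset of codimension $|E|$ in $N$. So the $t_e$ are part of a system of parameters of the complete local ring of $N$. This ring is thus a finite extension of a power series ring $\ov{\mathbb F}_2[[t_e,u_j]]$. The homomorphism to $R$ given by $t_e\mapsto c_e$ and $u_j\mapsto0$ extends to it. We obtain a curve in $U(\ell)$ with at most $2^{b_1(G)}$ theta-characteristics. By Lemma~\ref{PL}, exactly one of them lifts $[T_P]$.

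The space of lifts of $[T_P]$ is finite and flat over $U(\ell)$, so each of its connected components surjects onto $U(\ell)$. It is therefore connected, and it contains all the lifts on the generic curve. In any other chart, each component contains a lift on the generic curve. The claim follows from Lemma~\ref{generic}.
\end{proof}

\end{document}
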